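# How many states does a noisy chaotic map have?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lippolis and Cvitanović proposed that weak noise gives a chaotic map a finest useful partition, on which the Fokker–Planck operator reduces to a finite matrix. We give both parts of this hypothesis a precise form and prove them for smooth uniformly hyperbolic attractors, saddles and repellers in any dimension $d$. Given the whole symbolic record of a trajectory, its present state is Gaussian, up to an error of the order of the noise amplitude $\varepsilon$ and a term due to cell boundaries. The covariance does not depend on the partition used for recording. An explicit positive matrix gives the escape rate and time averages to any accuracy $\delta\le\varepsilon$. Its size is of order $N_K(\varepsilon\sqrt{\ln(1/\delta)})\ln^d(1/\delta)$, where $N_K(r)$ is the number of $r$-balls needed to cover the invariant set. For $\delta$ between a power of $\varepsilon$ and $e^{-c/\varepsilon^2}$, no finite-state model reproduces the one-step statistics with fewer states, up to a constant factor.

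---

Noise erases the fine structure of a chaotic system. The question of how much structure survives goes back at least to Crutchfield and Packard [1] and to Ott, Yorke and Yorke [2].

Lippolis and Cvitanović [3] proposed a local answer for one-dimensional expanding maps. They attach to each periodic point a Gaussian computed from the linearized dynamics, stop refining when neighboring Gaussians overlap, and represent the Fokker–Planck operator by a matrix on the resulting cells. This *optimal partition hypothesis* was later extended to hyperbolic maps in any dimension [4,5] and supplemented by perturbative corrections [6]. Its support has been linearization and numerical tests. Escape rates agreed with reference computations to within 1% for a one-dimensional repeller [3] and 10% for the Lozi map [5].

This letter has two aims. The first is to prove that these Gaussians describe what a symbolic record reveals about the state of the full nonlinear system (Theorem 1). The second is to construct a finite matrix with a guaranteed error (Theorem 2) and to show that its size is optimal, logarithmic factors included (Theorem 3).

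The nearest rigorous work addresses other questions. Stochastic stability theorems identify the zero-noise limit of invariant measures [7,8]. Filtering theory for chaotic signals treats deterministic dynamics with noise in the observations [9]. Rapidly convergent schemes for Gaussian noise are known [10,11], but they discretize the whole ambient space. Here the number of states is set by the fractal invariant set.

The main difficulty is that a long noisy trajectory eventually receives large kicks and cannot be linearized about any one orbit. Conditioning on survival, or on a record, also biases the kicks. We show that hyperbolicity keeps this bias under control, uniformly in the length of the trajectory.

Consider the Langevin map in $\mathbb R^d$,
$$x_{k+1}=f(x_k)+\varepsilon\xi_k,\qquad \varepsilon^2=2D, \tag{1}$$
where the $\xi_k$ are independent standard Gaussian vectors and $f$ is $C^2$. Let $K=f(K)$ be a compact set on which $f$ is topologically mixing. We assume either that $f$ is uniformly expanding on $K$, or that $f$ is a diffeomorphism near $K$ and $K$ is uniformly hyperbolic.

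Fix a bounded open neighborhood $U$ that isolates $K$, meaning that every two-sided orbit in $\overline U$ lies in $K$. A trajectory is killed when it leaves $U$. We may therefore assume that the first and second derivatives of $f$ are bounded on $\mathbb R^d$.

Throughout, $\varepsilon$ is small and $\ell=\ln(1/\varepsilon)$. The positive constants $C,c$ depend only on $f,K,U$ and may change from line to line. An *orbit* is a two-sided deterministic orbit in $K$. We write $K_r$ for the $r$-neighborhood of $K$, and $\Delta(x)=\operatorname{dist}(x,K)/\varepsilon$. Distances between probability laws are in total variation.

Let $\varphi_s$ be the centered Gaussian density with covariance $s^2I$. The Fokker–Planck kernel on $U\times U$ is
$$\mathcal L(x,x')=\varphi_\varepsilon(x'-f(x)).$$
Surviving paths $(x_{-n},\dots,x_n)\in U^{2n+1}$, started uniformly in $U$, have the law $P_n$ with density proportional to $\prod_k\mathcal L(x_k,x_{k+1})$. For any path, we define $\xi_k$ by (1) and put $\Delta_k=\Delta(x_k)$.

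The kernel is continuous and positive on $\overline U\times\overline U$. By Jentzsch's theorem [12], it has a simple leading eigenvalue $e^{-\gamma}\le1$ with a spectral gap, and $\gamma$ is the escape rate. The leading eigenfunctions $\rho$ of the operator and $\tilde\rho$ of its adjoint are positive. Far from both ends of the path, the density of $(x_k,x_{k+1})$ converges in $L^1$ to
$$p(x,x')=\rho(x)\,\mathcal L(x,x')\,\tilde\rho(x'), \tag{2}$$
normalized to integral one. Long-time averages are integrals against $p$.

We begin with the linearized dynamics along an orbit $(y_k)$. Put $u_k=(x_k-y_k)/\varepsilon$ and $M_k=Df(y_k)$. Let $J_{kj}$ be the Jacobian from time $j$ to time $k$, inverted if $k<j$. Let $\Pi^s,\Pi^u$ be the stable and unstable projections at the relevant point, with $\Pi^s=0$ in the expanding case. Define
$$G_{kj}=J_{k,j+1}\Pi^s\quad(j<k),\qquad G_{kj}=-J_{k,j+1}\Pi^u\quad(j\ge k).$$
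Hyperbolicity gives $\|G_{kj}\|\le C\theta_0^{|k-j|}$ for some $\theta_0<1$. Solving for the stable part forward and the unstable part backward, we get, for $a\le k\le b$,
$$u_k=J_{ka}\Pi^su_a+J_{kb}\Pi^uu_b+\sum_{j=a}^{b-1}G_{kj}\,(u_{j+1}-M_ju_j). \tag{3}$$

The linear equation $v_{k+1}=M_kv_k+\xi_k$ has the solution $v_k=\sum_jG_{kj}\xi_j$. Its covariance at time zero is
$$Q(y_0)=\sum_{j\in\mathbb Z}G_{0j}G_{0j}^{\mathsf T}. \tag{4}$$
This matrix depends only on $y_0$, and continuously so. It is positive definite, since the terms $j=-1,0$ have the stable and unstable spaces as their ranges. At periodic points, $\varepsilon^2Q$ is the covariance proposed in [5]. For a one-dimensional repeller it is
$$\sigma^2(y)=2D\sum_{k\ge1}\big[(f^k)'(y)\big]^{-2},$$
which on a cycle sums to the width formula of [3]. We write $g_y$ for the Gaussian law with mean $y$ and covariance $\varepsilon^2Q(y)$.

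Three estimates connect (4) with the nonlinear process. Fix $\theta\in(\theta_0,1)$, and let $m$ be the least integer with $\theta^{m/4}\le\varepsilon^2$. Thus $m$ is of order $\ell$.

We use the shadowing lemma [13] in the following form. For every $r>0$ there are $r_1>0$ and $n_1$ such that any path $x_a,\dots,x_b$ in $U$ with all $\varepsilon|\xi_j|\le r_1$ lies within $r$ of an orbit for $a+n_1\le k\le b-n_1$. This follows from the usual statement for pseudo-orbits in $K$, because isolation and compactness force the interior of such a path to be close to $K$.

**Lemma 1.** *There is $r_0>0$, with $K_{r_0}\subset U$, such that a path within $r_0$ of an orbit for $a\le k\le b$ satisfies $|u_k|\le Cw_k$, where*
$$w_k=\frac{\theta^{k-a}+\theta^{b-k}}{\varepsilon}+\sum_{j=a}^{b-1}\theta^{|k-j|}|\xi_j| .$$
*Every path in $U$, whatever its kicks, satisfies $\Delta_k\le Cw_k$.*

*Proof.* In (3) we have $u_{j+1}-M_ju_j=\xi_j+O(r_0|u_j|)$. Let $X=\max_k|u_k|/w_k$. Since $w_j\le\theta^{-|k-j|}w_k$,
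$$X\le C+Cr_0X\sum_{i\in\mathbb Z}(\theta_0/\theta)^{|i|}.$$
Hence $X\le C$ when $r_0$ is small.

For an arbitrary path, apply shadowing with $r=r_0$. Let $[a',b']$ be the largest interval containing $k$ on which the kicks $\varepsilon|\xi_j|$ are at most $r_1$. Each of its ends is an end of $[a,b]$ or adjoins a larger kick, so $(\theta^{k-a'}+\theta^{b'-k})/\varepsilon\le Cw_k$. If $k$ is within $n_1$ of $a'$ or $b'$, then $\Delta_k\le C/\varepsilon\le Cw_k$. Otherwise apply the first part on $[a'+n_1,b'-n_1]$. ∎

Write $S=\frac12\sum_{j=a}^{b-1}|\xi_j|^2$ for the action. Lemma 1 and Young's convolution inequality give
$$\sum_{k=a+m}^{b-m}\Delta_k^2\le C(1+S). \tag{5}$$

In the other direction, the iterated kernel has the lower bound
$$\mathcal L^s(x,x')\ge\varepsilon^{-d}\exp\{-C[s+\Delta(x)^2+\Delta(x')^2]\},\qquad s\ge m. \tag{6}$$
To see this, let $y,y'\in K$ be nearest to $x,x'$. Follow an orbit that visits $y$ at time $0$ until time $\lfloor m/4\rfloor$. From time $s-\lfloor m/4\rfloor$ on, follow an orbit that visits $y'$ at time $s$. By mixing, the two pieces can be joined by an orbit segment with two small jumps. By Lemma 1, an orbit shadowing the result passes within $C\theta^{m/4}\le\varepsilon$ of $y$ at time $0$ and of $y'$ at time $s$. Restricting the intermediate integrals to $\varepsilon$-balls about this orbit gives (6).

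The next proof adapts the idea behind Ruelle's estimates for unbounded spin systems [14].

**Lemma 2.** *For every integer interval $I\subset[-n+m,n-m]$,*
$$E_n\exp\Big\{c\sum_{k\in I}(\Delta_k^2+|\xi_k|^2)\Big\}\le e^{C(|I|+\ell)}. \tag{7}$$
*The bound also holds in two other settings:*

- *Each factor $\mathcal L$ is multiplied by a function with values in $[e^{-1},e]$.*
- *$P_n$ is conditioned on a tube $x_k\in A_k$, $|k|\le n$, where $B(y_k,\varepsilon)\subset A_k\subset B(y_k,r_0)$ for some orbit, and $\Delta_k$ is replaced by $|u_k|$.*

*Proof.* Let $I=[i,j]$. Call a time $k$ *good* if $\Delta_k\le R$, where the constant $R$ is chosen below. Let $a$ be the last good time not after $i-m$, and $b$ the first good time not before $j+m$. If there is none, take the corresponding end $\mp n$ and call it *free*.

Fix one such outcome and put $s=b-a$. Condition on the positions at the non-free ends and beyond them. By the Markov property, the contribution of this outcome to (7) is bounded by a ratio of two integrals over paths on $[a,b]$.

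By (6), the denominator is at least $\varepsilon^de^{-C(s+R^2)}$. Here a free end is restricted to an $\varepsilon$-ball about a point of $K$.

In the numerator, at least $s'=\max(0,s-|I|-4m)$ times in $[a+m,b-m]\setminus I$ are not good. By (5), for a small $c$ independent of $R$,
$$c\sum_{k\in I}(\Delta_k^2+|\xi_k|^2)+cR^2s'\le \tfrac12S+1 .$$
The remaining weight $(2\pi\varepsilon^2)^{-ds/2}e^{-S/2}$ is $2^{ds/2}$ times a product of Gaussian transition densities. Its integral is at most $\varepsilon^{-d}e^{Cs}$. The ratio is therefore at most
$$\varepsilon^{-2d}\exp\{C(s+R^2)-cR^2s'\}.$$
Choose $R$ with $cR^2\ge C+1$. There are at most $4s$ outcomes for each $s$, and summing over $s$ gives (7).

Bounded multipliers change each integral by a factor between $e^{-s}$ and $e^s$, which only changes $C$. In a tube, (5) follows from the first part of Lemma 1, and (6) follows by using the orbit $(y_k)$ itself. The proof is then the same. ∎

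In particular, for $|k|\le n-m$,
$$P_n(\Delta_k+|\xi_k|>t)\le\varepsilon^{-C}e^{-ct^2}. \tag{8}$$

**Lemma 3.** *For every $C_1$ there is $C_2\ge C_1$ with the following property. Fix an orbit, and fix end values with $|u_{\pm m}|\le C_1\sqrt\ell$. Give $(u_k)_{|k|<m}$ the density proportional to $e^{-S}$ on*
$$\Gamma=\{|u_k|\le C_2\sqrt\ell\ \text{ for all }|k|<m\},$$
*where $S$ is the action on $[-m,m]$. Then the law of $x_0$ is within $C\varepsilon$ of $g_{y_0}$, with $C$ depending also on $C_1$.*

*Proof.* Let $S_0=\frac12\sum|u_{k+1}-M_ku_k|^2$. Let $\mu$ be the Gaussian law proportional to $e^{-S_0}$ with the given end values.

This is the law of the sequence $(v_k)$ conditioned on $v_{\pm m}=u_{\pm m}$. Indeed, by (3), $(v_{-m},\dots,v_m)$ is an invertible linear image of the independent variables $\Pi^sv_{-m},\xi_{-m},\dots,\xi_{m-1},\Pi^uv_m$. Its density is thus $e^{-S_0}$ times a function of the two ends.

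We have $\|\operatorname{Cov}(v_j,v_k)\|\le C\theta^{|j-k|}$, and $Q$ is uniformly positive. The covariance of $(v_{-m},v_m)$ therefore has a bounded inverse. The formulas for Gaussian conditioning give bounded variances under $\mu$, and
$$|E_\mu u_k|\le C\theta^{m-|k|}\sqrt\ell,\qquad \|\operatorname{Cov}_\mu(u_k,u_0)\|\le C\theta^{|k|},\qquad \operatorname{Cov}_\mu(u_0)=Q(y_0)+O(\theta^{2m}).$$
Under $\mu$, the law of $x_0$ is thus within $\varepsilon^2$ of $g_{y_0}$. Also $\mu(\Gamma^c)\le\varepsilon^2$ if $C_2$ is large.

Write $V=S-S_0=\sum_kV_k(u_k,u_{k+1})$. Taylor's theorem gives
$$|V_k|\le C\varepsilon(|u_k|+|u_{k+1}|)^3,\qquad|\nabla V_k|\le C\varepsilon(|u_k|+|u_{k+1}|)^2 .$$
Hence $V=O(\varepsilon\ell^{5/2})$, both uniformly on $\Gamma$ and in $L^2(\mu)$. The law in the lemma consequently has density
$$1-(V-E_\mu V)+O(\varepsilon^2\ell^5) \tag{9}$$
with respect to $\mu$, with the error measured in $L^1(\mu)$.

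It remains to take the conditional expectation of (9) given $u_0$. Under $\mu$ we can write $u_k=H_ku_0+\zeta_k$, where $\|H_k\|\le C\theta^{|k|}$ and the sequence $\zeta$ is independent of $u_0$. Compare $u_0$ with an independent copy, keeping $\zeta$ fixed. The gradient bound gives
$$E_\mu\big|E_\mu(V_k\mid u_0)-E_\mu V_k\big|\le C\varepsilon\,\theta^{|k|}\big(1+\ell\,\theta^{2(m-|k|)}\big).$$
The sum over $k$ is at most $C\varepsilon$. ∎

These estimates yield the first result. The *record* of a path with respect to a partition is the sequence of cells it visits at times $|k|\le n$.

**Theorem 1 (the finest resolution).** *There is a constant $C_2$ such that the following hold for all small $\varepsilon$ and all $n\ge4m$.*

*(a) Let $(y_k)$ be any orbit, and let $A_k$ be measurable sets with $B(y_k,C_2\varepsilon\sqrt\ell)\subset A_k\subset B(y_k,r_0)$. Conditioned on $x_k\in A_k$ for all $|k|\le n$, the law of $x_0$ is within $C\varepsilon$ of $g_{y_0}$.*

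*(b) Take any finite measurable partition of $U$ into cells of diameter at most $r_0/2$. Let $\beta$ be the $P_n$-probability that, for some $|k|\le m$, the ball $B(x_k,2C_2\varepsilon\sqrt\ell)$ is not contained in the cell of $x_k$. Then there is a point $y_0\in K$, depending only on the record, such that*
$$E_n\big\|\operatorname{Law}(x_0\mid\text{record})-g_{y_0}\big\|_{\rm TV}\le C\varepsilon+\beta .$$

*Proof.* We take $C_1$ large enough for both parts, and $C_2$ from Lemma 3.

(a) By the tube version of (8), $|u_k|\le C_1\sqrt\ell$ for all $|k|\le m$, except with probability $\varepsilon^2$. Conditioning further on $\Gamma\cap\{|u_{\pm m}|\le C_1\sqrt\ell\}$ therefore changes the law by at most $\varepsilon^2$. On this event the constraints $x_k\in A_k$ with $|k|<m$ hold automatically. Given also the positions with $|k|\ge m$, the remaining variables have exactly the law in Lemma 3. Averaging over those positions proves (a).

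(b) Call a path *calm* if $|\xi_k|\le C\sqrt\ell$ for $|k|\le3m$. By (8), we can choose $C$ so that paths are calm with probability at least $1-\varepsilon^2$.

For each record produced by a calm path, choose one such path and an orbit $(y_k)$ that shadows it within $r_0/2$ on $[-2m,2m]$. For other records choose $y_0$ arbitrarily. Every calm path with the same record lies within $r_0$ of this orbit on $[-2m,2m]$. By Lemma 1, it has $|u_k|\le C_1\sqrt\ell$ for $|k|\le m$.

Suppose the recorded cells contain $B(y_k,C_2\varepsilon\sqrt\ell)$ for all $|k|\le m$. The argument of (a) then bounds the distance by $C\varepsilon+P_n(\text{not calm}\mid\text{record})$. If they do not, every calm path with this record belongs to the event defining $\beta$. Summing over records proves (b). ∎

The rate in (a) is sharp. Take an expanding fixed point of a $C^3$ map of the line, with multiplier $\Lambda$ and $f''\ne0$. To leading order, $V_k=-\frac12\varepsilon f''u_k^2(u_{k+1}-\Lambda u_k)$ and $H_k=\Lambda^{-|k|}$. By (9), the relative correction to the Gaussian is, up to $o(\varepsilon)$, a cubic polynomial in $u_0$ with leading coefficient
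$$-\frac{\varepsilon f''}{2}\,\frac{\Lambda-\Lambda^{-1}}{1-\Lambda^{-3}}\ne0 .$$

Part (b) makes precise the sense in which refinement stops helping. For a cubic grid of mesh $\eta\le r_0/(2\sqrt d)$ with a uniformly random offset, a ball of radius $r$ meets a wall with probability at most $2dr/\eta$. The boundary of $U$ is negligible by (8). The mean of $\beta$ is thus at most $C\varepsilon\ell^{3/2}/\eta$. *Every mesh from a fixed small size down to $\eta\gg\varepsilon\ell^{3/2}$ leaves the same uncertainty $\varepsilon^2Q$.* No processing of the record can reduce it, because the theorem describes the whole conditional law.

The overlap rule of [3] also acquires a statistical meaning. Suppose we observe $x_0$ exactly and must decide which of two equally likely tubes, through $y$ and $y'$, it came from. The least probability of error is one half of one minus the total variation distance. By (a) and the uniform continuity of $Q$, it equals
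$$\Phi\big(-|Q(y)^{-1/2}(y-y')|/2\varepsilon\big)+o(1),$$
uniformly in $y,y'$, where $\Phi$ is the normal distribution function. In one dimension the intervals $[y-\sigma,y+\sigma]$ touch when this error is $\Phi(-1)\approx0.16$. For any fixed threshold in $(0,1/2)$, the largest number of pairwise distinguishable tubes is of order $N_K(\varepsilon)$.

Averaging (b) over records shows that the invariant density is within $o(1)$ of a mixture of the $g_y$. Periodic points are dense in $K$, so the centers may be moved to an $\alpha\varepsilon$-net of periodic points, at a cost of $C\alpha+o(1)$. This justifies the Gaussian basis used in [5], with nonnegative coefficients.

As an example, take the repeller of [3],
$$f(x)=8x(1-x)(1-0.6x),\qquad U=(-0.1,\,0.2)\cup(0.65,\,1.1). \tag{10}$$
Each interval is mapped over $\overline U$ with $|f'|>2.5$, so $K$ is a binary Cantor set. Whenever $x_k$ and $y_k$ lie in the same interval, the mean value theorem gives $|u_k|\le0.4(|u_{k+1}|+|\xi_k|)$. This yields the first part of Lemma 1, which is the only use of small $r_0$ in part (a). Hence, for *every* binary itinerary, the compatible noisy states follow the Gaussian of width $\sigma(y_0)$ up to an error $O(\sqrt D)$.

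We now turn to the finite matrix. Fix an accuracy $0<\delta\le\varepsilon$ and put
$$\ell_\delta=\ln(1/\delta),\qquad R=C_3\sqrt{\ell_\delta},\qquad h=\varepsilon/R,\qquad \mathcal Z=h\mathbb Z^d\cap K_{R\varepsilon},$$
where $C_3$ is a large constant. Split each kick into two halves with density $\psi=\varphi_{\varepsilon/\sqrt2}$, and restrict the intermediate position to $\mathcal Z$. This gives the kernel
$$\hat{\mathcal L}(x,x')=h^d\sum_{z\in\mathcal Z}\psi(z-f(x))\,\psi(x'-z).$$
Its nonzero eigenvalues are those of the positive matrix
$$\mathbf L_{zz'}=h^d\int_U\psi(x-z)\,\psi(z'-f(x))\,dx,\qquad z,z'\in\mathcal Z. \tag{11}$$
Let $e^{-\hat\gamma}$ be the leading eigenvalue of $\mathbf L$, with left and right eigenvectors $l$ and $r$. The analogue of (2) is the normalized density
$$\hat p(x,x')\propto\Big[\sum_zl_z\psi(x-z)\Big]\,\hat{\mathcal L}(x,x')\,\Big[\sum_z\psi(z-f(x'))\,r_z\Big].$$

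**Theorem 2 (a finite matrix suffices).** *For a sufficiently large constant $C_3$, all small $\varepsilon$ and all $0<\delta\le\varepsilon$,*
$$|\mathcal Z|\le C\,N_K(\varepsilon\sqrt{\ell_\delta})\,\ell_\delta^{\,d},\qquad|\hat\gamma-\gamma|\le\delta,\qquad\|\hat p-p\|_{L^1}\le\delta .$$

Thus the matrix gives the time average of every bounded observable $a(x_k,x_{k+1})$ to within $\delta\sup|a|$. For the map (10), this includes the Lyapunov exponent.

*Proof.* Counting lattice points in a cover of $K_{R\varepsilon}$ gives $|\mathcal Z|\le CN_K(R\varepsilon)R^{2d}$, which proves the size bound.

Completing the square gives the exact identity
$$\hat{\mathcal L}(x,x')=\mathcal L(x,x')\,\chi\Big(\frac{f(x)+x'}2\Big),\qquad \chi(w)=h^d\sum_{z\in\mathcal Z}\varphi_{\varepsilon/2}(z-w).$$
By Poisson summation, as in Gaussian quasi-interpolation [15], the same sum over the whole lattice is $1+O(e^{-\pi^2R^2/2})$. So $\ln\chi\le Ce^{-cR^2}$ everywhere.

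If $\Delta(w)\le R/2$, the omitted lattice points are at least $R\varepsilon/2$ from $w$, and $|\ln\chi(w)|\le Ce^{-cR^2}$. For any $w$, keeping only the lattice points within $\varepsilon$ of the nearest point of $K$ gives $-\ln\chi(w)\le C(1+\Delta(w)^2)$.

Let $\chi_k$ be the factor for step $k$. Its argument has $\Delta\le\Delta_{k+1}+|\xi_k|$. By (8), there is $\tau=\varepsilon^{-C}e^{-cR^2}$ such that
$$\ln\chi_k\le\tau,\qquad E_n\ln\chi_k\ge-\tau .$$
The second bound may fail for the $O(m)$ steps nearest the ends, but these contribute an amount bounded independently of $n$.

For a measurable $a$ with $|a|\le1$, write $a_k=a(x_k,x_{k+1})$ and define
$$F_n(t)=\frac1{2n}\ln\int_{U^{2n+1}}\prod_{k=-n}^{n-1}e^{ta_k}\mathcal L(x_k,x_{k+1})\,dx .$$
Define $\hat F_n$ in the same way from $\hat{\mathcal L}$. The pointwise bound and Jensen's inequality give, respectively,
$$\hat F_n(t)\le F_n(t)+\tau,\qquad\hat F_n(0)\ge F_n(0)-\tau-o(1)\quad(n\to\infty). \tag{12}$$
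Since $F_n(0)\to-\gamma$ and $\hat F_n(0)\to-\hat\gamma$, we obtain $|\hat\gamma-\gamma|\le\tau$.

To compare the densities, we first show that
$$F_n''(t)=\frac1{2n}\operatorname{Var}_t\Big(\sum_ka_k\Big)\le\varepsilon^{-C},\qquad|t|\le1, \tag{13}$$
where the variance refers to the path law weighted by $e^{t\sum a_k}$. Lemma 2 applies to this law. We use Nummelin's splitting device [16].

Let $W=K_{C_4\varepsilon\sqrt\ell}$. For $i<j$ with $\nu=\lfloor(j-i)/m\rfloor-2\ge1$, mark the times $i+m,i+2m,\dots,i+(\nu+1)m$. They bound $\nu$ *links* of length $m$. By (7), the probability that more than $\nu/10$ marked positions lie outside $W$ is at most
$$\exp(C\nu\ell-cC_4^2\nu\ell/10)\le e^{-\nu}$$
if the constant $C_4$ is large.

Integrate out the interior of each link. The resulting weighted $m$-step kernel is at most $\varepsilon^{-C}$ everywhere. By (6), it is at least $\kappa=\varepsilon^C$ on $W\times W$. Write it as $\kappa1_W(x)1_W(x')$ plus a nonnegative remainder, expand the product over links, and call a link *cut* if it carries the first term. Given the positions, cuts are independent. A link with both ends in $W$ is cut with probability at least $\varepsilon^C$.

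Take two independent copies of the path with its cuts. Except with probability $2e^{-\nu}$, at least $\nu/2$ links have both ends in $W$ in both copies. The probability that no link is cut in both copies is therefore at most $2e^{-\nu}+(1-\varepsilon^C)^{\nu/2}$.

If there is a common cut, exchange the two futures after the first one. The weight factorizes at a cut, so this exchange preserves the joint law. It leaves $a_i-a_i'$ unchanged and reverses the sign of $a_j-a_j'$, where primes denote the second copy. Such configurations contribute nothing to
$$\operatorname{Cov}_t(a_i,a_j)=\tfrac12E\big[(a_i-a_i')(a_j-a_j')\big].$$
Hence $|\operatorname{Cov}_t(a_i,a_j)|\le4e^{-\nu}+2(1-\varepsilon^C)^{\nu/2}$. The $O(nm)$ pairs with $\nu<1$ have covariance at most one in absolute value. Summing proves (13).

For $0<t\le1$, the convexity of $\hat F_n$ together with (12) and (13) gives
$$t\hat F_n'(0)\le\hat F_n(t)-\hat F_n(0)\le tF_n'(0)+t^2\varepsilon^{-C}+2\tau+o(1).$$
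As $n\to\infty$, the derivatives tend to $\int a\hat p$ and $\int ap$. Taking $a=\operatorname{sign}(\hat p-p)$ and $t=\sqrt\tau$ gives $\|\hat p-p\|_{L^1}\le\varepsilon^{-C}\sqrt\tau$. Since $\delta\le\varepsilon$, both errors are at most $\delta$ once $C_3$ is large. ∎

Could a different partition or basis use fewer states? A Markov chain on $N$ cells, with any fixed density inside each cell, predicts a two-point density of the form
$$p'(x,x')=\sum_{i=1}^N\alpha_i(x)\,\beta_i(x'),\qquad\alpha_i,\beta_i\in L^1(U). \tag{14}$$
So does a hidden Markov model with $N$ states. So does any rank-$N$ replacement for $\mathcal L$ in (2), including ours. All of these obey the same lower bound.

**Theorem 3 (no smaller model suffices).** *There are constants $q,c>0$ such that, for small $\varepsilon$ and $e^{-c/\varepsilon^2}\le\delta\le\varepsilon^q$, every kernel (14) with $\|p'-p\|_{L^1}\le\delta$ has*
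$$N\ge c\,N_K(\varepsilon\sqrt{\ell_\delta})\,\ell_\delta^{\,d}.$$

*Proof.* We first bound the eigenfunctions from below. With $W$ as above, (6) and $\gamma\ge0$ give
$$\rho(x)=e^{m\gamma}\int_U\rho(w)\mathcal L^m(w,x)\,dw\ge\varepsilon^Ce^{-C\Delta(x)^2}\int_W\rho .$$
The same bound holds for $\tilde\rho$. By (8), for large $C_4$,
$$\tfrac12\le\int_{W\times W}p\le\varepsilon^{-d}\int_W\rho\int_W\tilde\rho .$$
Therefore
$$\rho(x)\tilde\rho(x')\ge\varepsilon^Ce^{-C[\Delta(x)^2+\Delta(x')^2]}. \tag{15}$$

Put $s=c_1\sqrt{\ell_\delta}$, where $c_1\le1$ is chosen below. For small $\varepsilon$ we have $s\ge1$, and the lower limit on $\delta$ makes $\varepsilon s$ small. Tile space by cubes of side $b=\varepsilon/s$. Let $\Omega_1,\dots,\Omega_M$ be those that meet $K_{\varepsilon s}$, with centers $z_i$. Then
$$M\ge b^{-d}\operatorname{vol}K_{\varepsilon s}\ge c\,N_K(\varepsilon s)\,s^{2d}. \tag{16}$$

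Since $f(K)=K$ and $Df$ is invertible on $K$, each $\Omega_i$ is the diffeomorphic image of a set $\Omega_i'\subset K_{C\varepsilon s}\subset U$. Integrate $p$ against the product test functions
$$\frac{1_{\Omega_i'}(x)\,|\det Df(x)|}{\rho(x)}\cdot\frac{1_{\Omega_j}(x')}{\tilde\rho(x')} .$$
By (2) and the substitution $w=f(x)$, the result is the symmetric matrix
$$T_{ij}=\int_{\Omega_i}\int_{\Omega_j}\varphi_\varepsilon(x'-w)\,dx'\,dw .$$

We bound its smallest eigenvalue by the Fourier method used for interpolation matrices [17]. For $v\in\mathbb R^M$,
$$v^{\mathsf T}Tv=\frac{b^{2d}}{(2\pi)^d}\int\Big|\sum_jv_je^{-\mathrm i\omega\cdot z_j}\Big|^2\prod_{l=1}^d\Big(\frac{\sin(b\omega_l/2)}{b\omega_l/2}\Big)^2e^{-\varepsilon^2|\omega|^2/2}\,d\omega .$$
Restrict the integral to $|\omega_l|\le\pi/b$, where the exponentials are orthogonal. This gives
$$v^{\mathsf T}Tv\ge(2/\pi)^{2d}\,b^d\,e^{-d\pi^2s^2/2}\,|v|^2 . \tag{17}$$

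The same test functions turn $p'$ into a matrix $T'$ of rank at most $N$. By (15), each entry of $T-T'$ is at most $\delta\varepsilon^{-C}e^{Cs^2}$ in absolute value.

If $N<M$, then $T'$ has a null vector, so $\|T-T'\|$ is at least the constant in (17). Using $M\le Cb^{-d}$ and $b^{-1}=s/\varepsilon$, we obtain
$$1\le\delta\,\varepsilon^{-C}e^{Cs^2},$$
with $C$ independent of $c_1$ and $q$. Choose $Cc_1^2\le1/4$ and $q\ge4C$. The right side is then at most $\delta^{1/2}<1$, a contradiction. Hence $N\ge M$, and (16) finishes the proof. ∎

For the repeller (10), $N_K(r)$ is of order $r^{-d_H}$, where $d_H$ is its Hausdorff dimension [18]. In the range of Theorem 3, the least number of states that reproduces its one-step statistics to accuracy $\delta$ is therefore, up to constant factors,
$$D^{-d_H/2}\,\big[\ln(1/\delta)\big]^{\,1-d_H/2}.$$
The first factor is the order of the number of distinguishable Gaussians. The second is the cost of precision. A logarithmic number of states per Gaussian achieves any fixed power of $D$ as the error.

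To summarize, the neighborhoods proposed in [3,5] are, to a sharp error $O(\sqrt D)$, the conditional laws of the state in a tube about a deterministic orbit. They also describe typical records, for any sufficiently fine partition whose walls are rarely approached on the scale of the noise. A positive matrix built at this scale gives the escape rate and time averages with an explicit error bound, and at high accuracy its size cannot be reduced by more than a constant factor.

The results have limits. The matrix (11) differs from the Hermite-basis cycle expansion of [3], and we have not bounded the error of that particular truncation. The constants are not evaluated, so the theorems concern the weak-noise regime and no specific value of $D$. Theorem 3 concerns the full two-point density, since a single number such as the escape rate admits no rank bound. At accuracies coarser than $\varepsilon^q$, it may be possible to discard rarely visited regions. Flows, non-smooth maps such as the Lozi map, and systems with marginal directions are not covered, and would require a substitute for Lemma 1.

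---

[1] J. P. Crutchfield and N. H. Packard, Physica D **7**, 201 (1983).

[2] E. Ott, E. D. Yorke and J. A. Yorke, Physica D **16**, 62 (1985).

[3] D. Lippolis and P. Cvitanović, Phys. Rev. Lett. **104**, 014101 (2010); arXiv:0902.4269.

[4] P. Cvitanović and D. Lippolis, *Knowing when to stop: how noise frees us from determinism*, arXiv:1206.5506.

[5] J. M. Heninger, D. Lippolis and P. Cvitanović, *Neighborhoods of periodic orbits and the stationary distribution of a noisy chaotic system*, arXiv:1507.00462.

[6] J. M. Heninger, D. Lippolis and P. Cvitanović, *Perturbation theory for the Fokker–Planck operator in chaos*, arXiv:1602.03044.

[7] Y. Kifer, *Random Perturbations of Dynamical Systems* (Birkhäuser, 1988).

[8] B. Bassols-Cornudella, M. M. Castro and J. S. W. Lamb, *Conditioned stochastic stability of equilibrium states on uniformly expanding repellers*, preprint (2024).

[9] D. Paulin, A. Jasra, D. Crisan and A. Beskos, arXiv:1608.08348 and arXiv:1702.02484; L. Oljača, T. Kuna and J. Bröcker, arXiv:2103.01190.

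[10] M. Braverman, C. Rojas and J. Schneider, *Tight space-noise tradeoffs in computing the ergodic measure*, arXiv:1508.05372.

[11] S. Galatolo, C. Lopez Vereau, L. Marangio and I. Nisoli, arXiv:2508.03895.

[12] G. Birkhoff, Trans. Amer. Math. Soc. **85**, 219 (1957).

[13] A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems* (Cambridge, 1995); for expanding sets, F. Przytycki and M. Urbański, *Conformal Fractals: Ergodic Theory Methods* (Cambridge, 2010).

[14] D. Ruelle, Commun. Math. Phys. **50**, 189 (1976).

[15] V. Maz'ya and G. Schmidt, IMA J. Numer. Anal. **16**, 13 (1996).

[16] E. Nummelin, Z. Wahrsch. Verw. Gebiete **43**, 309 (1978).

[17] F. J. Narcowich and J. D. Ward, J. Approx. Theory **64**, 69 (1991).

[18] K. Falconer, *Techniques in Fractal Geometry* (Wiley, 1997).
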